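\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\p{\partial}
\def\O{\Omega}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\numberwithin{equation}{section}

\title[Wave inequalities in exterior domains]{A necessary and sufficient criterion of Fujita type for a system of wave inequalities in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $\Box u\ge|x|^a|v|^p$, $\Box v\ge|x|^b|u|^q$ outside a smooth obstacle in $\R^N$, with inhomogeneous Dirichlet, Neumann, Robin or mixed conditions. For all $N\ge2$, $p,q>0$, $a,b\in\R$ and all bounded boundary data, of any sign, we decide whether global solutions exist once the data are scaled down. For nonnegative data and $p,q>1$, the critical curve belongs to the blow-up range, and the mixed problem needs no extra restriction on $p$. This answers questions of Jleli, Samet and Ye. If one exponent is less than $1$, the Fujita phenomenon disappears, however large the other exponent is.
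\end{abstract}

\maketitle

\section{Introduction}
We ask when the system
\begin{equation}\label{P}
\Box u\ge |x|^a|v|^p,\quad \Box v\ge |x|^b|u|^q\qquad\mbox{in }\;Q=(0,\infty)\times\O^c
\end{equation}
has a global weak solution. Throughout, $\Box=\p_{tt}-\Delta$, $N\ge 2$, $p,q>0$ and $a,b\in\R$. The obstacle $\O\subset\R^N$ is a smooth bounded open set with $0\in\O$, and the closed set $\O^c=\R^N\setminus\O$ is connected. The boundary condition is
\begin{equation}\label{BC}
\B_1u\ge f(x),\quad \B_2v\ge g(x)\qquad\mbox{on }\;\Gamma=(0,\infty)\times\p\O,
\end{equation}
where $f,g\in L^1(\p\O)$. Each of $\B_1,\B_2$ is, independently of the other, one of the following operators $\B$, listed with the companion $\B^*$ that appears in Green's formula:
\begin{itemize}
\item Dirichlet type: $\B w=w$ and $\B^*w=-\p_\nu w$;
\item Neumann ($\kappa=0$) or Robin ($\kappa>0$) type: $\B w=\p_\nu w+\kappa w$ and $\B^*w=w$.
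\end{itemize}
Here $\kappa$ is a constant and $\nu$ is the unit normal pointing into $\O$. No initial data are prescribed, and $u,v$ may change sign. When $pq>1$, the scaling exponents of the system are
\begin{equation}\label{dg}
\delta=\frac{a+2+p(b+2)}{pq-1},\qquad \gamma=\frac{b+2+q(a+2)}{pq-1}.
\end{equation}

\medskip
In the whole space, the inequality $\Box u\ge|u|^p$ has critical exponent $\frac{N+1}{N-1}$, by the works of Kato \cite{K} and of Pohozaev and V\'eron \cite{PV}. Zhang \cite{Z} found that an inhomogeneous Neumann condition on an obstacle leads instead to the exponent $\frac{N+a}{N-2}$ for $\Box u=|x|^a|u|^p$. For $a=0$ and $\O$ a ball, the Dirichlet and Robin conditions were treated in \cite{JS} and \cite{IJS}.

\medskip
Jleli, Samet and Ye \cite{JSY} studied \eqref{P} under Dirichlet, Neumann and mixed conditions. They assume $p,q>1$, $a,b\ge-2$, $(a,b)\ne(-2,-2)$, and that $f,g$ have nonnegative integrals. They prove that there is no global weak solution if
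\begin{equation}\label{old}
\int_{\p\O}f\,d\sigma>0\mbox{ and }\delta>N-2,\qquad\mbox{or}\qquad\int_{\p\O}g\,d\sigma>0\mbox{ and }\gamma>N-2.
\end{equation}
Dirichlet data must be nonnegative unless $\O$ is a ball, and the mixed problem requires $p>2$. They also exhibit stationary solutions for some data when $0<\delta,\gamma<N-2$. In \cite[Section 5]{JSY} they ask what happens
\begin{itemize}
\item on the critical curve, where equality replaces $\delta>N-2$ or $\gamma>N-2$;
\item for the mixed problem with $1<p\le 2$;
\item for $f=g=0$ with $a,b>0$.
\end{itemize}

The closest later results known to us are due to Borikhanov and Torebek. In \cite{BT} they prove nonexistence at $p=\frac N{N-2}$ for the single unweighted equation outside a ball, with data of positive mean. In \cite{BT2} they treat critical systems with a singular weight in an annulus. For positive solutions of the stationary system, sharp Liouville theorems in exterior domains are known, including critical cases; see \cite{AS,BP,CM,CPZ,Sun}.

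\medskip
We answer the three questions, and we replace \eqref{old} by a condition which is both necessary and sufficient. For $i=1,2$, let $\T_i$ be the set of nonnegative $\varphi\in C^2(Q)$ with compact support in $Q$ and $\B_i\varphi=0$ on $\Gamma$. The support may meet $\Gamma$, and $\B_i^*\varphi\ge0$ there. The next definition agrees with those of \cite{JSY} in the cases considered there.

\begin{defn}
A global weak solution to \eqref{P}--\eqref{BC} is a pair $u,v\in L^1_{loc}(Q)$ with $|u|^q,|v|^p\in L^1_{loc}(Q)$ such that
\begin{align}
\int_Q|x|^a|v|^p\varphi\,dxdt+\int_\Gamma f\,\B_1^*\varphi\,d\sigma dt&\le\int_Qu\,\Box\varphi\,dxdt\quad\mbox{for all }\varphi\in\T_1,\label{w1}\\
\int_Q|x|^b|u|^q\varphi\,dxdt+\int_\Gamma g\,\B_2^*\varphi\,d\sigma dt&\le\int_Qv\,\Box\varphi\,dxdt\quad\mbox{for all }\varphi\in\T_2.\label{w2}
\end{align}
\end{defn}

Let $H_i$ be the positive harmonic function outside $\overline\O$ with $\B_iH_i=0$, normalized as follows. In the Neumann case $H_i\equiv1$. In the other cases $H_i\to1$ at infinity if $N\ge3$, and $H_i/\ln|x|\to1$ if $N=2$. Hopf's lemma gives $\B_i^*H_i>0$ on $\p\O$. We measure the data by
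$$
I_f=\int_{\p\O}f\,\B_1^*H_1\,d\sigma,\qquad I_g=\int_{\p\O}g\,\B_2^*H_2\,d\sigma .
$$
For a Neumann condition, or when $\O$ is a ball, these are positive multiples of the integrals in \eqref{old}. The criterion consists of two conditions:
\begin{gather}
p\ge1,\quad q\ge1,\quad pq>1;\label{F1}\\
\big(I_f\ge0\mbox{ and }\delta\ge N-2\big)\quad\mbox{or}\quad\big(I_g\ge0\mbox{ and }\gamma\ge N-2\big).\label{F2}
\end{gather}
If $f\le0$ and $g\le0$, then $u=v=0$ is a solution, so we set this case aside.

\begin{thm}\label{T1}
Let $N\ge2$, $p,q>0$, $a,b\in\R$, and $f,g\in L^1(\p\O)$ with $(f^+,g^+)\not\equiv(0,0)$.
\begin{itemize}
\item[(i)] If \eqref{F1} and \eqref{F2} hold, then \eqref{P}--\eqref{BC} has no global weak solution.
\item[(ii)] In every other case, if $f,g$ are bounded above, there are $\l_1,\l_2>0$ such that \eqref{P}--\eqref{BC} with data $(\l_1f,\l_2g)$ has a global weak solution. More precisely:
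\begin{itemize}
\item[(a)] if \eqref{F1} holds and \eqref{F2} fails, there is a stationary solution, and for $p,q>1$ every small $\l_1=\l_2$ is allowed;
\item[(b)] if $\min(p,q)<1<pq$, there is a smooth time-periodic solution for all small $\l_1,\l_2$;
\item[(c)] if $pq\le1$, there is a smooth positive solution for all $\l_1,\l_2$.
\end{itemize}
\end{itemize}
\end{thm}

Condition \eqref{F2} is unchanged when $f,g$ are multiplied by positive constants, so (ii) is the converse of (i). Neither the scaling of the data nor the upper bound on them can be omitted from (ii); see Section \ref{sec5}.

\begin{rem}
Part (i) settles the first two questions above. It also enlarges the blow-up range away from the critical curve. If $f,g\ge0$, then \eqref{F2} is simply
$$
\max(\delta,\gamma)\ge N-2,
$$
even if one of $f,g$ vanishes. For instance, let $N=3$, $a=b=0$, $p=2$, $q=4$, so that $\delta<1<\gamma$. The data $(f,g)=(\l,0)$ do not satisfy \eqref{old}, yet they admit no solution for any $\l>0$. The data $(\l,-\e\l)$, with $\e>0$ fixed, admit one for small $\l$.
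\end{rem}

\begin{rem}
The weight in $I_f$ matters. Suppose that both conditions are of Dirichlet type and that $\p_\nu H_1$ is not constant. Then some smooth $f$ has $\int_{\p\O}f\,d\sigma>0>I_f$. By (ii), small multiples of $(f,f)$ admit solutions for all $p,q>1$. So the criterion \eqref{old} is false for sign-changing data on such obstacles.
\end{rem}

\begin{rem}
For positive stationary solutions with $a=b=0$, the Liouville theorem holds whenever $pq>1$ and $\max(\delta,\gamma)\ge N-2$, even if $p<1$ (see \cite{AS}). Part (b) shows that this does not carry over to global weak solutions of \eqref{P}. The solutions in (b) are not claimed to be positive.
\end{rem}

Since the solutions in (a) do not depend on $t$, we obtain a criterion for the stationary system with no sign assumption on the solutions.

\begin{cor}
Let $p,q>1$, and let $f,g\in L^1(\p\O)$ be bounded above, with $(f^+,g^+)\not\equiv(0,0)$. The problem
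$$
-\Delta u\ge|x|^a|v|^p,\;\;-\Delta v\ge|x|^b|u|^q\;\mbox{ in }\O^c,\qquad \B_1u\ge\l f,\;\;\B_2v\ge\l g\;\mbox{ on }\p\O
$$
has a weak solution for some $\l>0$ if and only if \eqref{F2} fails.
\end{cor}

When $(b,q,g,\B_2)=(a,p,f,\B_1)$, the construction for (a) gives $u=v$. Hence the theorem also covers a single inequality.

\begin{cor}
Let $p>1$, $a\in\R$ and $f\in L^1(\p\O)$ with $f^+\not\equiv0$. If $I_f\ge0$ and $(N-2)p\le N+a$, then the problem
$$
\Box u\ge|x|^a|u|^p\;\mbox{ in }Q,\qquad\B_1u\ge\l f\;\mbox{ on }\Gamma
$$
has no global weak solution for any $\l>0$. Otherwise, if $f$ is bounded above, it has one for all small $\l>0$.
\end{cor}

For the third question, the same curve governs the long-time behavior of solutions.

\begin{thm}\label{T2}
Let $f=g=0$.
\begin{itemize}
\item[(i)] For all $p,q>0$ and $a,b\in\R$, \eqref{P}--\eqref{BC} has a smooth positive global solution.
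\item[(ii)] Assume \eqref{F1}. If $\max(\delta,\gamma)\ge N-2$, every global weak solution satisfies
\begin{equation}\label{decay}
\lim_{T\to\infty}\frac1T\int_1^T\!\!\int_K\big(|u|^q+|v|^p\big)\,dxdt=0\quad\mbox{for every compact }K\subset\R^N\setminus\overline\O.
\end{equation}
If $\max(\delta,\gamma)<N-2$, there is a nonzero stationary solution.
\end{itemize}
\end{thm}

We now describe the method. The nonexistence proof rests on the test function method of Mitidieri and Pohozaev \cite{MP}, including its use of the tail of a convergent integral in critical cases. Harmonic weights and very long time scales come from \cite{JSY}, and logarithmic cut-offs were used for exterior problems in \cite{BT}. We add three ingredients.
\begin{itemize}
\item A boundary corrector makes $\Box\varphi$ vanish on $\Gamma$. Both unknowns then need to be controlled only with the weight ${\rm dist}(x,\p\O)$, whatever the boundary operators. This removes the condition $p>2$.
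\item We first let the time scale tend to infinity, and then work with the limit measures. This gives access to the cases $I_f=0$ and $I_g<0$.
\item For $p<1$ we superpose thin, tall travelling waves. That concentration preserves the mean while making the $L^p$ quasi-norm small is a familiar fact in harmonic analysis; compare \cite{dL,Sh}. We combine it with the first order correctors of geometric optics.
\end{itemize}

Section \ref{sec2} contains the test functions and an a priori bound. Nonexistence is proved in Section \ref{sec3}, and the solutions are constructed in Section \ref{sec4}. Section \ref{sec5} discusses the hypotheses of Theorem \ref{T1}(ii).

\medskip
We write $B_r$ for the ball of radius $r$ centered at $0$, and $\chi_E$ for the indicator function of $E$. The positive constants $c,C$ may vary from line to line.

\section{Preliminary estimates}\label{sec2}
Put $d(x)={\rm dist}(x,\p\O)$ and $\rho=\min(d,1)$. Fix $R_0$ with $\O\subset B_{R_0-1}$, so that $\rho=1$ outside $B_{R_0}$. We drop the index $i$ in statements which concern a single boundary operator.

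Let $E(x)=\frac{|x|^{2-N}}{N-2}$ if $N\ge3$, and $E(x)=-\ln|x|$ if $N=2$. If $h$ is harmonic outside a ball and $h=O(\ln|x|)$, its expansion in spherical harmonics gives constants $\alpha,\beta$ with
\begin{equation}\label{exp}
h=\alpha+\beta E+O(|x|^{1-N}),\qquad\nabla h=\beta\nabla E+O(|x|^{-N}).
\end{equation}
This applies to $H$. Moreover $H$ is smooth up to $\p\O$, and Hopf's lemma gives
\begin{equation}\label{Hlow}
H\ge c\rho\quad\mbox{in }\O^c.
\end{equation}

\subsection{Test functions}
Let $\A$ be the set of nonnegative $\zeta\in C^2(\O^c)$ with bounded support and $\B\zeta=0$ on $\p\O$.

\begin{lem}\label{flat}
For every smooth $\phi>0$ on $\p\O$ there is $\zeta\in\A$ with $\B^*\zeta=\phi$ and $|\Delta\zeta|\le C\rho^2$.
\end{lem}

\begin{proof}
Extend $\phi$ to a collar of $\p\O$, constant along the normals. Start from $\phi d$ in the Dirichlet case, and from $\phi(1+\kappa d)$ otherwise. This function has the required boundary values, because $\p_\nu d=-1$. For smooth $e$ and $j=0,1$,
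$$
\Delta(d^{j+2}e)=(j+1)(j+2)d^je+O(d^{j+1}).
$$
Hence, by adding successively suitable terms $d^2e_0$ and $d^3e_1$, we make the Laplacian $O(d^2)$ without changing the Cauchy data. The resulting function is nonnegative in a thinner collar. Multiply it by a nonnegative cut-off supported there and equal to $1$ near $\p\O$.
\end{proof}

Fix a smooth $\omega\ge0$ on $\O^c$, supported in $B_{R_0}$, with $\omega=d^2/2$ near $\p\O$. Let
$$
\eta(s)=\big[(s-1)(4-s)\big]^+,\qquad\eta_T(t)=\eta(t/T).
$$

\begin{lem}\label{test}
Let $\zeta\in\A$, $k>4$, $\vartheta_T=\eta_T^k$ and
$$
\varphi_T(t,x)=\zeta(x)\big[\vartheta_T(t)+\omega(x)\vartheta_T''(t)\big].
$$
For large $T$ we have $\varphi_T\in\T$, $\B^*\varphi_T=\vartheta_T\B^*\zeta$, $\varphi_T\ge(1-CT^{-2})\vartheta_T\zeta$, and
\begin{equation}\label{err}
|\Box\varphi_T+\vartheta_T\Delta\zeta|\le CT^{-2}\eta_T^{k-4}\rho\,\big(\zeta+\chi_{B_{R_0}}\big),
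\end{equation}
with $C$ independent of $T$.
\end{lem}

\begin{proof}
Since $k>4$, we have $\eta^k\in C^4(\R)$ and $|(\eta^k)^{(j)}|\le C\eta^{k-4}$ for $j\le4$. On $(1,4)$,
$$
(\eta^k)''=k\eta^{k-2}\big[(k-1)(9-4\eta)-2\eta\big],
$$
which is nonnegative where $\eta\le1$. Thus $\vartheta_T''\ge-CT^{-2}\vartheta_T$ everywhere. As $0\le\omega\le C$, the lower bound for $\varphi_T$ follows. Since $\omega$ and $\nabla\omega$ vanish on $\p\O$, the functions $\varphi_T$ and $\vartheta_T\zeta$ have the same Cauchy data on $\Gamma$. Finally,
$$
\Box\varphi_T+\vartheta_T\Delta\zeta=\vartheta_T''\big[(1-\Delta\omega)\zeta-2\nabla\omega\cdot\nabla\zeta-\omega\Delta\zeta\big]+\vartheta_T''''\,\omega\zeta.
$$
Near $\p\O$ we have $\Delta\omega=1+d\Delta d$, so $|1-\Delta\omega|+|\nabla\omega|+\omega\le C\rho$ in $\O^c$. Outside $B_{R_0}$ the right-hand side equals $\vartheta_T''\zeta$. This proves \eqref{err}.
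\end{proof}

\subsection{An a priori bound}
Assume \eqref{F1}, and set $k_1=\frac{4p(q+1)}{pq-1}$, $k_2=\frac{4q(p+1)}{pq-1}$. Then $k_1,k_2>4$ and
\begin{equation}\label{rel}
q(k_1-4)=k_2,\quad p(k_2-4)=k_1,\qquad q\delta=\gamma+b+2,\quad p\gamma=\delta+a+2.
\end{equation}

\begin{lem}\label{apriori}
Assume \eqref{F1}, and let $\Lambda=1+\|f\|_{L^1}+\|g\|_{L^1}$. For each $R\ge R_0$ there is $C_R$, independent of $f,g$, such that every global weak solution satisfies, for large $T$,
$$
\frac1T\int_T^{4T}\!\!\int_{B_R\setminus\O}\big(|u|^q+|v|^p\big)\rho\,dxdt\le C_R\Lambda .
$$
\end{lem}

\begin{proof}
Take $\xi\in C_c^\infty(\R^N)$ with $0\le\xi\le1$ and $\xi=1$ on $B_R$, and put $\Theta=\eta_T(t)\xi(x)$. Let $\varphi_i\in\T_i$ be given by Lemma \ref{test} with $\zeta=H_i\xi^{k_i}$ and $k=k_i$. Here $\Delta\zeta=0$ in $B_R\setminus\O$, and $|\Delta\zeta|\le C\xi^{k_i-2}$ elsewhere. By \eqref{Hlow} and Lemma \ref{test},
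$$
\varphi_i\ge c\rho\,\Theta^{k_i},\qquad|\Box\varphi_i|\le C\rho\,\Theta^{k_i-4}.
$$
Consider the finite quantities
$$
X=\frac1T\int_Q|v|^p\rho\,\Theta^{k_1}dxdt,\qquad Y=\frac1T\int_Q|u|^q\rho\,\Theta^{k_2}dxdt.
$$
The support of $\Theta$ has measure at most $CT$, and $|x|^a,|x|^b\ge c$ on its intersection with $Q$. So \eqref{w1}, \eqref{w2}, H\"older's inequality and \eqref{rel} give
$$
X\le C\Lambda+CY^{1/q},\qquad Y\le C\Lambda+CX^{1/p}.
$$
Hence $X\le C\Lambda+CX^{1/(pq)}$, and therefore $X+Y\le C\Lambda$. Since $\eta_T\ge1$ on $[2T,3T]$, this bounds the integral over $[2T,3T]\times(B_R\setminus\O)$. Four time intervals of this form, with lengths comparable to $T$, cover $[T,4T]$.
\end{proof}

\section{Proof of Theorem \ref{T1}: nonexistence}\label{sec3}
The problem is symmetric in its two components. Thus Theorem \ref{T1}(i) and the decay statement in Theorem \ref{T2}(ii) both follow from the next result.

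\begin{prop}\label{rigid}
Assume \eqref{F1}, $I_f\ge0$ and $\delta\ge N-2$. If $(u,v)$ is a global weak solution to \eqref{P}--\eqref{BC}, then $f\le0$ and $g\le0$ a.e., and \eqref{decay} holds.
\end{prop}

\subsection{Limits of time averages}
For a function $w$ on $Q$, put
$$
\langle w\rangle_T(x)=\Big(\int_0^\infty\eta_T^5\,dt\Big)^{-1}\int_0^\infty w(t,x)\,\eta_T(t)^5\,dt.
$$
Let $T_n\to\infty$ be any sequence. By Lemma \ref{apriori}, after passing to a subsequence,
$$
\rho|x|^a\langle|v|^p\rangle_{T_n}\,dx\rightharpoonup\mu_1,\qquad\rho|x|^b\langle|u|^q\rangle_{T_n}\,dx\rightharpoonup\mu_2
$$
as Radon measures on the closed set $\O^c$. The limits may charge $\p\O$. For a bounded function $\psi\ge0$ with bounded support, let
$$
L_u(\psi)=\limsup_{n\to\infty}\int_{\O^c}\langle|u|\rangle_{T_n}\psi\,dx\in[0,\infty],
$$
and define $L_v$ in the same way. These functionals are monotone and sublinear. Since $q\ge1$ and $\rho\le1$, the inequalities of Jensen and H\"older give, for $0\le\psi\in C_c(\O^c)$,
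\begin{equation}\label{hold}
L_u(\rho\psi)\le|{\rm supp}\,\psi|^{1-\frac1q}\Big(\int|x|^{-b}\psi^q\,d\mu_2\Big)^{\frac1q}.
\end{equation}

Now let $\zeta\in\A_1$, and let $0\le\psi\in C_c(\O^c)$ satisfy $\rho\psi\le\zeta$. Insert in \eqref{w1} the function $\varphi_T$ of Lemma \ref{test} with $k=5$, and divide by $\int\eta_T^5dt=cT$. By Lemma \ref{apriori}, the error \eqref{err} contributes $O(T^{-2})$. Taking $T=T_n\to\infty$, we find
\begin{equation}\label{lim}
\int\psi\,d\mu_1+\int_{\p\O}f\,\B_1^*\zeta\,d\sigma\le L_u(|\Delta\zeta|).
\end{equation}
The analogues of \eqref{hold} and \eqref{lim} with the two components exchanged hold as well.

\subsection{Estimates on annuli}
Fix $\xi\in C_c^\infty(\{\frac12<|x|<4\})$ with $0\le\xi\le1$ and $\xi=1$ for $1\le|x|\le2$. For $R\ge2R_0$ let $\xi_R=\xi(\cdot/R)$ and
$$
X(R)=R^{\delta+2-N}\int\xi_R^{k_1}d\mu_1,\qquad Y(R)=R^{\gamma+2-N}\int\xi_R^{k_2}d\mu_2 .
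$$
The constants below do not depend on $R$. By \eqref{hold} and \eqref{rel},
$$
L_u(\xi_R^{k_1-4})\le CR^{N-\frac{N+b}q}\big(R^{N-2-\gamma}Y(R)\big)^{\frac1q}=CR^{N-\delta}Y(R)^{\frac1q}.
$$
Apply \eqref{lim} with $\zeta=\psi=\xi_R^{k_1}$. There is no boundary term, and $|\Delta\zeta|\le CR^{-2}\xi_R^{k_1-4}$. We obtain $X(R)\le CY(R)^{1/q}$, and symmetrically $Y(R)\le CX(R)^{1/p}$. Since $pq>1$, it follows that
\begin{equation}\label{ann}
X(R)\le C,\qquad L_u\big(\chi_{\{R\le|x|\le2R\}}\big)\le CR^{N-\delta}X(R)^{\frac1{pq}}.
\end{equation}
No information on the sign of $g$ or $I_g$ has been used.

\subsection{The measure $\mu_1$ vanishes}
Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a large integer $J$, put
$$
\theta_J(x)=\theta\Big(\frac{\ln|x|}{J\ln2}\Big),\qquad\zeta_J=H_1\theta_J\in\A_1 .
$$
Then $\Delta\zeta_J$ is supported in $\{2^J\le|x|\le2^{2J}\}$. On this set,
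$$
|\nabla\theta_J|\le\frac C{J|x|},\qquad|\Delta\theta_J|\le\frac C{|x|^2}\Big(\frac1{J^2}+\frac{N-2}J\Big),\qquad|\nabla H_1|\le\frac C{|x|},
$$
while $H_1\le C$ if $N\ge3$ and $H_1\le CJ$ if $N=2$. Hence $|\Delta\zeta_J|\le CJ^{-1}|x|^{-2}$ in every dimension. By \eqref{Hlow} we may take $\psi=c\,\theta_J$ in \eqref{lim}, with $c$ independent of $J$. Together with \eqref{ann}, this yields
\begin{equation}\label{key}
c\,\mu_1(B_{2^J}\setminus\O)+I_f\le\frac CJ\sum_{j=J}^{2J-1}2^{j(N-2-\delta)}X(2^j)^{\frac1{pq}}.
\end{equation}

We claim that the right-hand side tends to $0$ as $J\to\infty$. If $\delta>N-2$, this holds because $X$ is bounded. If $\delta=N-2$, the right-hand side is bounded, so \eqref{key} shows that $\mu_1$ is a finite measure. Then $X(R)\le\mu_1(\{|x|\ge R/2\})\to0$, and the claim follows again.

We conclude that $c\,\mu_1(\O^c)+I_f\le0$. As $I_f\ge0$, this forces $\mu_1=0$.

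\subsection{End of the proof of Proposition \ref{rigid}}
Since $\mu_1=0$, the analogue of \eqref{hold} gives $L_v(\rho\psi)=0$ for all $0\le\psi\in C_c(\O^c)$. The analogue of \eqref{lim} therefore becomes
$$
\int\psi\,d\mu_2+\int_{\p\O}g\,\B_2^*\zeta\,d\sigma\le0\qquad\mbox{if }\zeta\in\A_2,\;\;|\Delta\zeta|\le C\rho,\;\;\rho\psi\le\zeta .
$$
Take $\psi=0$ and $\zeta$ from Lemma \ref{flat}. We get $\int_{\p\O}g\phi\,d\sigma\le0$ for all smooth $\phi>0$, so $g\le0$ a.e. Taking instead $\psi=\zeta$ supported away from $\p\O$, we see that $\mu_2$ is carried by $\p\O$.

As $\rho=0$ on $\p\O$, inequality \eqref{hold} with $\rho\psi$ in place of $\psi$ now gives $L_u(\rho^2\psi)=0$. Thus the right-hand side of \eqref{lim} vanishes for the functions $\zeta\in\A_1$ of Lemma \ref{flat}. As before, $f\le0$ a.e.

Finally, let $K\subset\R^N\setminus\overline\O$ be compact. We have shown that $\mu_1$ and $\mu_2$ vanish near $K$. Since the sequence $T_n$ was arbitrary,
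$$
\frac1T\int_{2T}^{3T}\!\!\int_K\big(|u|^q+|v|^p\big)dxdt\le C\int_K\langle|u|^q+|v|^p\rangle_T\,dx\to0\quad\mbox{as }T\to\infty .
$$
Summing over the intervals $[(3/2)^j,(3/2)^{j+1}]$ gives \eqref{decay}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}: existence}\label{sec4}
Let $H_\O$ be the function $H$ associated with the Dirichlet operator. On $\p\O$, the harmonic function $1-H_\O$ equals $1$ and has positive normal derivative. Hence
\begin{equation}\label{pos}
\B(1-H_\O)\ge c>0\quad\mbox{on }\p\O,\mbox{ for each of the operators }\B .
\end{equation}
Whenever $pq>1$ we fix $m$ with $1/p<m<q$, choosing $m=1$ if $p,q>1$.

\subsection{Proof of part (a)}
We say that $-\Delta U\ge F$ and $\B U\ge\phi$ \emph{weakly} if
$$
\int_{\O^c}F\zeta\,dx+\int_{\p\O}\phi\,\B^*\zeta\,d\sigma\le-\int_{\O^c}U\Delta\zeta\,dx\quad\mbox{for all }\zeta\in\A .
$$
For smooth $U$ this follows from the pointwise inequalities, by Green's formula. A weak solution of the stationary system is a global weak solution: take $\zeta=\varphi(t,\cdot)$ and integrate in $t$.

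We use the classical solvability of the linear exterior problem. For $\phi\in L^\infty(\p\O)$ there is a function $P$, harmonic outside $\overline\O$, with $|P|\le C\|\phi\|_\infty\ln(2+|x|)$ and
\begin{equation}\label{lin}
\int_{\p\O}\phi\,\B^*\zeta\,d\sigma=-\int_{\O^c}P\Delta\zeta\,dx\quad\mbox{for all }\zeta\in\A .
\end{equation}
For smooth $\phi$, it is the usual solution of $\B P=\phi$; in the planar Neumann case one first removes the mean of $\phi$ with a multiple of $\ln|x|$. Bounded $\phi$ are handled by approximation.

\begin{lem}\label{compact}
Let $\phi\in L^\infty(\p\O)$ and $I:=\int_{\p\O}\phi\,\B^*H\,d\sigma<0$. There is a bounded function $Y$ with bounded support such that $-\Delta Y\ge0$ and $\B Y\ge\phi$ weakly.
\end{lem}

\begin{proof}
Let $(\alpha,\beta)$ and $(\alpha_0,\beta_0)$ be the coefficients in \eqref{exp} of $P$ and $H$. For $r\ge R_0$, use \eqref{lin} with $\zeta=H\xi$, where $\xi$ is a cut-off equal to $1$ near $\overline B_r$. Green's formula in $\{|x|>r\}$ gives $I=\int_{|x|=r}(P\p_rH-H\p_rP)\,d\sigma$. Letting $r\to\infty$, we find
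\begin{equation}\label{wr}
|\mathbb S^{N-1}|\,(\alpha_0\beta-\alpha\beta_0)=I<0 .
\end{equation}
Adding a multiple of $H$ to $P$ preserves \eqref{lin}. We claim that some such sum $h$ is negative on a sphere $\{|x|=r\}$ with $r\ge R_0$, and positive near infinity.
\begin{itemize}
\item If $N\ge3$, then $\alpha_0=1$ and we may assume $\alpha=0$. By \eqref{wr}, $\beta<0$. So $P<0$ on a large sphere and $P/H\to0$ at infinity. Take $h=P+\e H$ with $\e>0$ small.
\item If $N=2$ and $\B$ is not the Neumann operator, then $\beta_0=-1$ and we may assume $\beta=0$. By \eqref{wr}, $\alpha<0$, and the same choice works.
\item If $N=2$ and $H\equiv1$, then $\beta<0$, so $P\to+\infty$. Take $h=P-M$ with $M$ large.
\end{itemize}
The function $h^+\chi_{\{|x|>r\}}$ vanishes near $\overline B_r$ and is subharmonic in $\R^N$. Therefore $Y=h-h^+\chi_{\{|x|>r\}}$ has the required properties.
\end{proof}

\begin{lem}\label{profile}
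Let $f\in L^1(\p\O)$ be bounded above, and let $s\in\R\setminus\{0,N-2\}$. Suppose that $s<N-2$ or $\int_{\p\O}f\,\B^*H\,d\sigma<0$. Then there is $U$ with $|U|\le C|x|^{-s}$ such that $-\Delta U\ge c|x|^{-s-2}$ and $\B U\ge f$ weakly.
\end{lem}

\begin{proof}
The function $W=\frac{|x|^{-s}}{s(N-2-s)}$, which may be negative, satisfies $-\Delta W=|x|^{-s-2}$.

If $s<N-2$, then $|1-H_\O|\le C|x|^{-s}$ by \eqref{exp}. In view of \eqref{pos}, we can take $U=W+M(1-H_\O)$ with $M$ large.

In the other case, Lemma \ref{compact} applies to $\phi=\max(f,-M)+\e$ when $M$ is large and $\e>0$ is small. Take $U=Y+cW$, with $c>0$ so small that $c|\B W|\le\e$ on $\p\O$.
\end{proof}

Now assume that \eqref{F1} holds and \eqref{F2} fails. Then $I_f<0$ or $\delta<N-2$, and likewise $I_g<0$ or $\gamma<N-2$. So for a small $\e>0$, Lemma \ref{profile} applies to $(\B_1,f)$ with $s=\delta+\e$ and to $(\B_2,g)$ with $s=\gamma+\e$. Call the resulting functions $U$ and $V$. Since $p,q\ge1$ and $|x|\ge c$ in $\O^c$, \eqref{rel} gives
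$$
|x|^a|V|^p\le C|x|^{-\delta-2-p\e}\le C|x|^{-\delta-\e-2},\qquad|x|^b|U|^q\le C|x|^{-\gamma-2-q\e}\le C|x|^{-\gamma-\e-2}.
$$
Hence $(\l_1U,\l_2V)$ is a stationary solution with data $(\l_1f,\l_2g)$ as soon as $C\l_2^p\le\l_1$ and $C\l_1^q\le\l_2$. These inequalities hold for $\l_2=\l_1^m$ and all small $\l_1$. \qed

\subsection{Proof of part (b)}
By symmetry we may assume $p<1$. Put $K_r=\R\times(\overline B_r\setminus\O)$. We call $(u,v)$ a \emph{strict solution on $K_r$} if $u,v\in C^\infty(\R\times\O^c)$ are $1$-periodic in $t$ and
$$
\Box u>|x|^a|v|^p,\qquad\Box v>|x|^b|u|^q\qquad\mbox{on }K_r .
$$

\begin{lem}\label{ext}
Let $0<p<1$, $q>0$ and $r\ge R_0$. For every strict solution $(u,v)$ on $K_r$, there is a strict solution on $K_{r+1}$ which coincides with $(u,v)$ on $K_r$.
\end{lem}

\begin{proof}
Let $\psi(s)=e^{-4/s}$ for $s>0$ and $\psi(s)=0$ for $s\le0$. Both $\psi$ and $\psi^p$ are smooth, and $\psi',\psi''>0$ on $(0,1]$. We use twice the following consequence of compactness. If $F,G$ are continuous and $1$-periodic in $t$ on $K_{r+1}$, with $G\ge0$ everywhere and $G>0$ on $\{F\le0\}$, then $F+MG$ has a positive minimum for large $M$.

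\smallskip
\emph{Step 1: the amplitudes.} Let $u_1=u-M\psi(|x|-r)$. The Laplacian of $\psi(|x|-r)$ is zero for $|x|\le r$ and positive for $r<|x|\le r+1$. So $\Box u_1>|x|^a|v|^p$ on $K_{r+1}$ for some large $M$, which we fix.

The subset of $K_{r+1}$ where $\Box v\le|x|^b|u_1|^q$ is compact modulo the period. It lies in $\{|x|>r\}$, since $u_1=u$ on $K_r$. Cover it by finitely many half-spaces $\{n_i\cdot x>r\}$ with $|n_i|=1$, and put
$$
A_i(x)=-M'\psi(n_i\cdot x-r).
$$
On $K_{r+1}$, the function $-\Delta A_i$ is nonnegative, and it is positive where $n_i\cdot x>r$. Hence we can fix $M'$ and $\e>0$ such that
\begin{equation}\label{margin}
\Box u_1\ge|x|^a|v|^p+2\e,\qquad\Box v-\sum_i\Delta A_i\ge|x|^b|u_1|^q+2\e\qquad\mbox{on }K_{r+1}.
\end{equation}
Let $D_i=c_a|A_i|^p$, where $c_a=\max_{K_{r+1}}|x|^a$. The functions $A_i$, $\Delta A_i$ and $D_i$ are smooth, vanish on $\overline B_r$, and depend only on $n_i\cdot x$.

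\smallskip
\emph{Step 2: the profile.} Fix $\ell\in(0,1)$ so small that
\begin{equation}\label{ell}
\ell^{1-p}\sum_iD_i\le\e\quad\mbox{on }K_{r+1}.
\end{equation}
Let $S$ be the $1$-periodic function of mean $1$ which is a multiple of $\psi(s)\psi(\ell-s)$ on $[0,1]$. Then $S\ge0$, and both $S$ and $S^p$ are smooth. By H\"older's inequality, the mean $\overline{S^p}$ of $S^p$ is at most $\ell^{1-p}$. Choose smooth $1$-periodic functions $\Sigma_1,\Sigma_2$ with
$$
\Sigma_1'=1-S,\qquad\Sigma_2'=S^p-\overline{S^p}.
$$

\smallskip
\emph{Step 3: the oscillations.} Since $N\ge2$, there are unit vectors $e_i\perp n_i$. For a positive integer $j$, put $y_i=e_i\cdot x$ and $\tau_i=j(t-y_i)$. If $A$ is a smooth function of $n_i\cdot x$ and $\Sigma\in C^\infty(\R)$, a direct computation gives
\begin{equation}\label{optics}
\Box\big[A\,\Sigma(\tau_i)\big]=-\Delta A\;\Sigma(\tau_i),\qquad
\Box\Big[\frac{y_i}{2j}A\,\Sigma(\tau_i)\Big]=A\,\Sigma'(\tau_i)-\frac{y_i}{2j}\Delta A\;\Sigma(\tau_i).
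\end{equation}
Define
$$
\tilde u=u_1+\sum_i\frac{y_i}{2j}D_i\,\Sigma_2(\tau_i),\qquad
\tilde v=v+\sum_i\Big[A_i\,S(\tau_i)-\frac{y_i}{2j}\Delta A_i\;\Sigma_1(\tau_i)\Big].
$$
These functions are smooth and $1$-periodic in $t$, and they equal $u,v$ on $K_r$. All parameters except $j$ are now fixed, and the error terms below are uniform on $K_{r+1}$ as $j\to\infty$. By \eqref{optics},
\begin{align*}
\Box\tilde u&=\Box u_1+\sum_iD_i\big(S(\tau_i)^p-\overline{S^p}\big)+O(j^{-1}),\\
\Box\tilde v&=\Box v-\sum_i\Delta A_i+O(j^{-1}).
\end{align*}
Since $|\cdot|^p$ is subadditive and $\tilde u=u_1+O(j^{-1})$,
$$
|x|^a|\tilde v|^p\le|x|^a|v|^p+\sum_iD_i\,S(\tau_i)^p+O(j^{-p}),\qquad|x|^b|\tilde u|^q=|x|^b|u_1|^q+o(1).
$$
Combining these relations with \eqref{margin} and \eqref{ell}, we get
$$
\Box\tilde u-|x|^a|\tilde v|^p\ge\e-o(1),\qquad\Box\tilde v-|x|^b|\tilde u|^q\ge2\e-o(1).
$$
So $(\tilde u,\tilde v)$ is a strict solution on $K_{r+1}$ when $j$ is large.
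\end{proof}

To start the induction, let $U_0=-|x|^2+M(1-H_\O)$. By \eqref{pos} we can fix $M$ so that $\B_1U_0\ge1$ and $\B_2U_0\ge1$. Since $-\Delta U_0=2N$ and $1/p<m<q$, the pair $(\l U_0,\l^mU_0)$ is a strict solution on $K_{R_0}$ for some small $\l>0$.

Apply Lemma \ref{ext} with $r=R_0,R_0+1,\dots$ The resulting sequence is eventually constant on each $K_r$. Its limit is therefore a smooth time-periodic solution of \eqref{P}, with $\B_1u\ge\l$ and $\B_2v\ge\l^m$ on $\Gamma$. It satisfies \eqref{BC} with data $(\l_1f,\l_2g)$ whenever $\l_1f\le\l$ and $\l_2g\le\l^m$. \qed

\subsection{Proof of part (c)}
Choose a smooth $Z\ge0$ on $\O^c$ with $Z=1-d$ near $\p\O$ and $Z=|x|$ near infinity. Put $G=Me^{kt+Z}$ with $M\ge1$. The functions $\nabla Z$ and $\Delta Z$ are bounded, and $G\ge e^Z\ge c(|x|^a+|x|^b)$. So for $\alpha\in\{1,p\}$ and $k$ large,
$$
\Box e^{\alpha G}=\alpha e^{\alpha G}\big[(k^2-|\nabla Z|^2)(G+\alpha G^2)-G\Delta Z\big]\ge(|x|^a+|x|^b)e^{\alpha G}.
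$$
Let $u=e^{pG}$ and $v=e^G$. Then $v^p=u$, and $u^q\le v$ because $pq\le1$. Thus \eqref{P} holds. On $\Gamma$, both $e^{\alpha G}$ and $\p_\nu e^{\alpha G}=\alpha Ge^{\alpha G}$ are at least $\alpha M$. Taking $M$ large, we obtain \eqref{BC} for any data bounded above. This completes the proof of Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}
If $pq\le1$, part (i) follows from the preceding construction. Let $pq>1$, and now choose a smooth $Z\ge0$ which is constant near $\p\O$ and equal to $|x|$ near infinity. Put $u=e^{-kt-Z}$ and $v=u^m$ with $k>0$. Then $\B_1u\ge0$ and $\B_2v\ge0$. Since $mp>1$ and $q>m$, we have in $Q$
$$
|x|^av^p\le Cu,\quad|x|^bu^q\le Cv,\qquad\Box u\ge(k^2-C)u,\quad\Box v\ge(m^2k^2-C)v,
$$
with $C$ independent of $k$. So \eqref{P} holds for large $k$.

The first assertion of (ii) is contained in Proposition \ref{rigid}. If $\max(\delta,\gamma)<N-2$, Theorem \ref{T1}(ii)(a) gives a stationary solution for some positive constant data. It is nonzero, and it is also a solution for $f=g=0$. \qed

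\section{Further remarks}\label{sec5}
The data in Theorem \ref{T1}(ii) do have to be small when $p,q>1$. Suppose for instance that $f^+\not\equiv0$, and choose a smooth $\phi>0$ with $\int_{\p\O}f\phi\,d\sigma>0$. Assume that the data $(\l f,\l g)$, with $\l\ge1$, admit a solution. The derivation of \eqref{hold} and \eqref{lim} used only \eqref{F1}. These inequalities and Lemmas \ref{flat} and \ref{apriori} give
$$
\l\int_{\p\O}f\phi\,d\sigma\le C\l^{1/q},
$$
with $C$ independent of $\l$. Moreover, if $(u,v)$ is a solution for $\l$ and $0<s<1$, then $(su,sv)$ is a solution for $s\l$. So the admissible values $\l>0$ form a bounded interval, which for data bounded above is nonempty exactly when \eqref{F2} fails.

\medskip
Part (ii) also fails for general integrable data, for a local reason. Let $\B_1$ be the Dirichlet operator, $q>\frac N{N-1}$, $x_0\in\p\O$, and $f=|x-x_0|^{-s}$ with $\frac Nq<s<N-1$. In \eqref{w1} take $\varphi=\eta(t)^5d(x)\xi\big(\frac{x-x_0}\e\big)$, where $0\le\xi\in C_c^\infty(B_2)$ and $\xi=1$ on $B_1$. Since $|\Box\varphi|\le C/\e$ and $u\in L^q_{loc}(Q)$, a solution with datum $\l_1f$ would satisfy $\l_1\e^{N-1-s}\le C\e^{N-1-N/q}$. This is false for small $\e$. We have not determined which unbounded data are admissible when \eqref{F2} fails.

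\medskip
Two questions remain open in the range $\min(p,q)<1<pq$. We do not know whether solutions exist for large bounded data, nor what the criterion becomes if $u$ and $v$ are required to be nonnegative. Finally, Theorem \ref{T1}(i) applies in particular to the corresponding system of equations, whereas the constructions of Section \ref{sec4} solve only the inequalities.

\end{document}
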